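# Robust Covariance Estimates in Large Dimensions: Optimal Moment Conditions and Exact Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article compares the robust scatter estimators of Maronna and Tyler with the sample covariance matrix when the dimension $N$ and the sample size $n$ grow together. The samples are linear images of vectors with independent entries $y_{ij}$. With second moments only, the estimators exist and share the limiting spectral distribution of the sample covariance matrix. For i.i.d. entries and any strictly decreasing weight function, the rescaled difference vanishes almost surely in spectral norm if and only if the fourth moment is finite. With $4+\eta$ moments, its exact order is $\sqrt{\log n/n}+\max|y_{ij}|^2/n$, which disproves a conjecture of Zhang, Cheng, and Singer. The boundary regimes $N/n\to0$ and $N/n\to1$ are also studied.

## I. Introduction

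The covariance $C_N$ of centered samples $x_1,\dots,x_n\in\mathbb C^N$ is usually estimated by the sample covariance matrix (SCM) $\hat S_N=\frac1n\sum_i x_ix_i^*$. When outliers are expected, one prefers a positive definite solution $\hat C_N$ of

$$Z=\frac1n\sum_{i=1}^n u\Big(\frac1N x_i^*Z^{-1}x_i\Big)x_ix_i^*. \tag{1}$$

Bounded weight functions $u$ give the M-estimators of Maronna [2], and $u(s)=1/s$ gives that of Tyler [3].

Couillet, Pascal, and Silverstein [1] studied (1) for $x_i=A_Ny_i$, where $y_i$ has independent entries with $8+\eta$ moments and $N/n$ stays away from $0$ and $1$. They proved that a multiple of Maronna's estimator approaches $\hat S_N$ almost surely (a.s.) in spectral norm. They suggested that four moments should suffice, and left open the case of Tyler's estimator, conjectured by Frahm and Jaekel [4].

Zhang, Cheng, and Singer [5] treated Tyler's estimator for Gaussian and elliptical samples and indicated an extension to $8+\eta$ moments. They obtained the rate $\sqrt{\log n/n}$ and conjectured that the logarithm can be removed. Romanov, Kur, and Nadler [6] repaired a gap in that proof. They obtained the same rate for both estimators when the entries are independent and sub-Gaussian with bounded densities, and they also covered log-concave and convexly concentrated vectors. Other work concerns elliptical models [7]–[9] or regularized estimators under concentration of measure [10]. To our knowledge, the question of four moments has remained open for both estimators.

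In this article, we show that the fourth moment is the exact threshold for the result of [1], and that it is also the threshold for Tyler's estimator. Below this threshold, finite variance still suffices for existence and for the limiting spectral distribution. Above it, we find the exact rate of convergence. Neither a density nor symmetry of the entries is required.

The main tool is a pair of inequalities that bound the spread of the weights by that of the leverage scores, through a Dobrushin-type overlap coefficient of the squared hat matrix. They strengthen the extremal-index argument of [1]. Related properties of the same matrix are used in [5], [6] to invert a linearization of (1), and an expansion condition plays a similar role in [9]. Our inequalities need no linearization, so they remain useful when some weights are far from their limit.

Section II states the results and an application, and Section III concludes. The proofs are in the appendices.

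*Notations:* $\|\cdot\|$ is the spectral or Euclidean norm and $\|\cdot\|_F$ is the Frobenius norm. Eigenvalues are ordered as $\lambda_1\le\dots\le\lambda_N$. For $T\subset\{1,\dots,n\}$, $X_T$ collects the samples indexed by $T$, and $S_T=X_TX_T^*/n$. The constant $K$ may change from line to line. An event holds with overwhelming probability (w.o.p.) if it fails with probability $O(n^{-D})$ for every $D$.

## II. Main Results

### A. Theoretical results

Let $X=[x_1,\dots,x_n]$ with $x_i=A_Ny_i$ and $y_i\in\mathbb C^M$. The matrix $A_N$ is deterministic and $C_N=A_NA_N^*$ is positive definite. Write $c_N=N/n$, $y_{\max}=\max_{i\le n,j\le M}|y_{ij}|$, and $\phi(s)=su(s)$. We consider two kinds of weight function.

- *Maronna's*, as in [1]: $u\ge0$ is continuous and nonincreasing on $[0,\infty)$. The function $\phi$ is nondecreasing with supremum $\phi_\infty\in(1,\infty)$, and is strictly increasing where $\phi<\phi_\infty$. We set $\alpha=\phi^{-1}(1)$.
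- *Tyler's*: $u(s)=1/s$. We set $\alpha=1$ and fix the free scale by $\operatorname{tr}\hat S_N^{-1}\hat C_N=N$.

Our assumptions are the following.

**A1.** The $y_{ij}$ are independent, real or complex, with mean zero and variance one. The family $\{|y_{ij}|^2\}$ is uniformly integrable.

**A2.** $0<\liminf c_N\le\limsup c_N<1$ and $M=O(N)$.

For i.i.d. entries, A1 asks only for finite variance. We measure the error by

$$R_N=\alpha\,\hat S_N^{-1/2}\hat C_N\hat S_N^{-1/2},\qquad \Delta_N=\|R_N-I_N\|.$$

This measure does not depend on $C_N$, and it satisfies

$$\lambda_1(\hat S_N)\Delta_N\le\|\alpha\hat C_N-\hat S_N\|\le\|\hat S_N\|\Delta_N. \tag{2}$$

**Theorem 1.** *Assume A1–A2. The following hold a.s., for every weight function of either kind.*

(I) *For all large $n$, (1) has a unique solution $\hat C_N$, with the above normalization in Tyler's case. In Maronna's case, the fixed-point iteration converges to it from any positive definite matrix.*

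(II) *$\lambda_N(R_N)\to1$ and $\frac1N\sum_j|\lambda_j(R_N)-1|\to0$.*

(III) *If $\sup_{i,j,t}t^4P(|y_{ij}|>t)<\infty$, then $\Delta_N\le Ky_{\max}^2/n+o(1)$.*

**Corollary 1.** *Under A1–A2, if the eigenvalue distribution of $\hat S_N$ converges a.s. to a probability measure, then that of $\alpha\hat C_N$ converges a.s. to the same measure.*

*Proof:* Both statements are proved in Appendix A. ∎

In particular, both estimators obey the Marčenko–Pastur law for $A_N=I_N$ and any i.i.d. entries of finite variance. Under the assumptions of [1], $y_{\max}^2/n\to0$ a.s. and $\|\hat S_N\|$ is bounded, so Theorem 1 contains the main theorem of [1]. The next result gives the exact moment condition.

**Theorem 2.** *Assume A1–A2. Let the entries come from one infinite i.i.d. array, and let the eigenvalues of $C_N$ stay in a compact subset of $(0,\infty)$.*

(I) *If $\mathrm E|y_{11}|^4<\infty$, then $\|\alpha\hat C_N-\hat S_N\|\to0$ a.s. If $t^4P(|y_{11}|>t)\to0$ as $t\to\infty$, then the convergence holds in probability.*

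(II) *If $M=N$, $c_N\to c_\infty$, and $u(\alpha/c_\infty)<u(\alpha)$, then the converses of both statements hold.*

*Proof:* See Appendix C. ∎

The condition on $u$ holds for every strictly decreasing weight function, including Tyler's. Some such condition is needed: if $u$ is constant on $[0,\alpha/c_N]$, then $\hat S_N/\alpha$ solves (1) exactly.

**Theorem 3.** *Assume A1–A2 and $\sup\mathrm E|y_{ij}|^{4+\eta}<\infty$ for some $\eta>0$. In Maronna's case, assume that $\phi'(\alpha)$ exists and is positive. Set*

$$r_n=\sqrt{\frac{\log n}{n}}+\frac{y_{\max}^2}{n}.$$

(I) *A.s., $\Delta_N\le Kr_n$ for all large $n$.*

(II) *Suppose also that $M=N$, that $u'(\alpha)<0$, and that the entries are i.i.d. with a fixed law which is real or satisfies $\mathrm Ey_{11}^2=0$. Then $P(\Delta_N\ge r_n/K)\to1$.*

*Proof:* See Appendix D. ∎

Eight moments therefore give, in probability, the rate that [6] obtains for sub-Gaussian entries. If $P(|y_{11}|>t)$ is of order $t^{-p}$ with $4<p<8$, the rate is $n^{4/p-1}$.

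For Tyler's estimator, the lower bound holds under any normalization. Indeed, if $\|tR_N-I_N\|=\epsilon\le1/2$, taking traces gives $|t-1|\le\epsilon$, and hence $\Delta_N\le4\epsilon$. By (2) and Lemma 3 below, the logarithm in [5] cannot be removed, even for Gaussian samples.

We finally relax A2. In Part (I) below, $n$ runs over the integers for which $\hat S_N$ is invertible and no $x_i$ vanishes. For an atomless law, this is a.s. no restriction.

**Theorem 4.** *Let the entries come from one infinite i.i.d. array satisfying A1 and $\mathrm E|y_{11}|^4<\infty$. Let $N\to\infty$, $N\le n$, $M=O(N)$, and $c_N\to c_\infty\in[0,1]$.*

(I) *A.s., the estimator exists and is unique for all large $n$, and $\Delta_N\to0$. This holds for every $c_\infty$ in Maronna's case and for $c_\infty<1$ in Tyler's case.*

(II) *Let the samples be real or circular complex Gaussian, with $c_\infty=1$ and $n-N\to\infty$. For Tyler's estimator, $\Delta_N\to0$ in probability if and only if $(n-N)/\log n\to\infty$.*

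*Proof:* See Appendix E. ∎

### B. Application example

Consider the array model of [1], $x_i=\sum_{k=1}^J\sqrt{p_k}\,s(\theta_k)z_{ki}+\sigma\nu_i$, with unit steering vectors $s(\theta)$ and fixed $J$, $p_k$, and $\sigma>0$. Each source is i.i.d. in time and the noise has i.i.d. entries. All these variables are independent and standardized, with finite fourth moments.

**Corollary 2.** *Under A2, for either kind of estimator and every continuous function $f$, a.s.,*

$$\sup_\theta\big|s(\theta)^*\big[f(\alpha\hat C_N)-f(\hat S_N)\big]s(\theta)\big|\to0 .$$

*Proof:* See Appendix C. ∎

Taking for $f$ a continuous cutoff between separated clusters of eigenvalues shows that MUSIC-type localization functions keep their first order behavior when computed from $\alpha\hat C_N$.

## III. Conclusion

For independent entries, the robust estimators reproduce the spectral distribution of the SCM under two moments, and the SCM itself under four. The latter threshold and the rate in Theorem 3 are optimal. We have not determined the behavior of Tyler's estimator for non-Gaussian entries as $N/n\to1$, nor the exact rate when no moment above the fourth is finite.

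## Appendix A: Proof of Theorem 1 and Corollary 1

In all appendices we write $c=c_N$. An invertible linear map of the samples changes neither the weights in (1) nor the spectrum of $R_N$. We may thus take $x_i=Ay_i$ with $AA^*=I_N$, and $A=I_N$ if $M=N$.

*Deterministic estimates.* Let $X$ have rank $N$ and no zero column. Put

$$U=X^*(XX^*)^{-1/2},\qquad P=UU^*,\qquad v_i=U^*e_i .$$

The leverage scores are $\ell_i=P_{ii}=\sum_j|P_{ij}|^2$, and we set $\Lambda=\max_i|\ell_i-c|$. For positive weights $w$ and $W=\operatorname{diag}(w)$, let $\ell_i(w)=w_ix_i^*(XWX^*)^{-1}x_i$. These are the leverage scores of the vectors $\sqrt{w_j}x_j$. They sum to $N$ and do not change when $w$ is rescaled.

For a solution $Z$ of (1), set $d_i=\frac1Nx_i^*Z^{-1}x_i$ and $w_i=u(d_i)>0$. Then $\ell_i(w)=c\phi(d_i)$ and $R_N=\alpha U^*WU$. Hence

$$\Delta_N\le\max_j|\alpha w_j-1|,\qquad \Big|\sum_j|P_{ij}|^2(\alpha w_j-1)\Big|\le\Delta_N\ell_i,\qquad d_i=\frac\alpha c\,v_i^*R_N^{-1}v_i. \tag{3}$$

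**Lemma 1.** *For all positive $w$ and all $i$,*

$$\ell_i+\sum_j|P_{ij}|^2\Big(1-\frac{w_j}{w_i}\Big)\le\ell_i(w)\le\ell_i-\sum_j|P_{ij}|^2\Big(1-\frac{w_i}{w_j}\Big).$$

*Proof:* With $D=W/w_i$, we have $\ell_i(w)=v_i^*(U^*DU)^{-1}v_i$. It suffices to use

$$2I-U^*DU\preceq(U^*DU)^{-1}\preceq U^*D^{-1}U .$$

The first inequality is $2-t\le1/t$. The second follows from $D^{1/2}U(U^*DU)^{-1}U^*D^{1/2}\preceq I$. ∎

For a solution of (1), let $i$ minimize and $k$ maximize $d_j$. Then $w_i$ is the largest weight, $w_k$ is the smallest, and $\phi(d_i)\le1\le\phi(d_k)$. Lemma 1 gives $\ell_i\le c\phi(d_i)$ and $c\phi(d_k)\le\ell_k$, as in [1]. It also gives

$$\sum_j|P_{ij}|^2\Big(1-\frac{w_j}{w_i}\Big)\le c-\ell_i,\qquad \sum_j|P_{kj}|^2\Big(1-\frac{w_k}{w_j}\Big)\le\ell_k-c. \tag{4}$$

Existence will follow from the Kent–Tyler condition [11]:

$$\operatorname{rank}X_T>c|T|\quad\text{for every nonempty proper subset }T. \tag{5}$$

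Part (a) of the next lemma is classical, and its proof uses Barthe's convex program [12], [5].

**Lemma 2.** (a) *Under (5), Tyler's equation has a solution, unique up to scale.*

(b) *Suppose that $\max_i\ell_i(w^0)<c\phi_\infty$ for some positive $w^0$, which is true under (5). Then Maronna's equation has a unique solution, and the iteration converges to it from any positive definite matrix.*

*Proof:* Let $F(g)=\log\det(X\operatorname{diag}(e^g)X^*)-c\sum_ig_i$. This function is invariant under adding constants to $g$, so take $\min g_i=0$. Select a basis among the samples greedily, in decreasing order of $g_i$. For each $t$, it contains $\operatorname{rank}X_{T_t}$ elements of $T_t=\{i:g_i>t\}$. The Cauchy–Binet formula and (5) give

$$F(g)\ge-K_X+\int_0^{\max g}\big(\operatorname{rank}X_{T_t}-c|T_t|\big)\,dt\ge-K_X+\frac{\max g}{n},$$

where $K_X$ depends only on $X$. So $F$ has a minimizer. There $\ell_i(e^g)=c$ for all $i$, which is Tyler's equation. These weights can serve as $w^0$ in (b).

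In Maronna's case, the right-hand side $\Psi(Z)$ of (1) is continuous and order preserving. Let $Z_0=XW^0X^*/n$ and $d_i^0=\frac1Nx_i^*Z_0^{-1}x_i$. Then

$$\Psi(tZ_0)=\frac tn\sum_i\frac{c\,\phi(d_i^0/t)}{\ell_i(w^0)}\,w_i^0x_ix_i^* .$$

This is $\succeq tZ_0$ for all small $t$ and $\preceq tZ_0$ for all large $t$. Iterations from such matrices converge monotonically to solutions, and they bracket the iteration from any given starting point. It remains to prove uniqueness.

Let $w\neq w'$ be the weights of two solutions. After exchanging them if necessary, $r=w'/w$ has maximum greater than one, attained on a set $T$. For $i\in T$ we have $d_i'<d_i$, so $\ell_i(w')\le\ell_i(w)$. Apply the first inequality of Lemma 1 to the vectors $\sqrt{w_j}x_j$ with weights $r$. It forces $\ell_i(w')=\ell_i(w)$, and it forces the projection associated with these vectors to be block diagonal over $T$ and $T^c$.

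In Tyler's case this gives $\operatorname{rank}X_T=c|T|$, so $r$ is constant by (5). In Maronna's case it gives $\phi(d_i)=\phi_\infty$ on $T$. Then

$$c\phi_\infty|T|=N-\operatorname{rank}X_{T^c}\le\sum_{i\in T}\ell_i(w^0),$$

which is a contradiction. ∎

*Random estimates.* Let $\check y_i$ be obtained from $y_i$ by keeping only the entries of modulus greater than $n^{1/3}$, and let $\hat y_i=y_i-\check y_i$. The next three lemmas assume A1–A2 and are proved in Appendix B.

**Lemma 3.** *There is $\theta>0$ such that, w.o.p., $S_T\succeq\theta I_N$ for all $T$ with $|T|\ge(1-\theta)n$.*

**Lemma 4.** *There is a deterministic sequence $\epsilon_n\to0$ such that, w.o.p., $|\operatorname{tr}(XX^*)^{-1}-c/(1-c)|\le\epsilon_n$ and*

$$c-\epsilon_n\le\ell_i\le c+\epsilon_n+K\|\check y_i\|^2/n\quad\text{for all }i.$$

**Lemma 5.** *There are $\delta,\kappa>0$ such that, w.o.p., all $i\ne k$ with $\ell_i,\ell_k\le c+\delta$ satisfy*

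$$\sum_j\min\big(|P_{ij}|^2,|P_{kj}|^2\big)\ge\kappa .$$

By the Borel–Cantelli lemma, these events hold a.s. for all large $n$. They do not involve $u$. Since $\sum_k\ell_k=cn$, we also have $\sum_k(\ell_k-c)_+\le\epsilon_nn$.

*Proof of Part (I).* We verify (5). Suppose that $\operatorname{rank}X_T\le c|T|$ for a nonempty proper set $T$. Then $|T^c|>\theta n$ by Lemma 3. Since $2t-t^2\le1$,

$$\sum_{i\in T}\Big(\ell_i+\sum_{j\notin T}|P_{ij}|^2\Big)=\operatorname{tr}(2P_{TT}-P_{TT}^2)\le\operatorname{rank}X_T\le c|T| .$$

So some $i\in T$ has $\ell_i\le c$ and $\sum_{j\notin T}|P_{ij}|^2\le\epsilon_n$. Moreover, $\sum_{j\in T,\,k\notin T}|P_{kj}|^2\le\epsilon_nn$. Hence some $k\notin T$ has

$$(\ell_k-c)_++\sum_{j\in T}|P_{kj}|^2\le2\epsilon_n/\theta .$$

For this pair, the sum in Lemma 5 is at most $\epsilon_n+2\epsilon_n/\theta$, a contradiction for large $n$. Lemma 2 now applies.

*Proof of Part (II).* Let $i$ minimize $d_j$, so that $\ell_i\le c$, and let $\bar w=w/w_i$. Fix $s\in(0,1)$. Put $T=\{k:\bar w_k\le s\}$ and $\tilde w_j=\max(\bar w_j,s)$.

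The set $T$ carries the largest values of $d_k$, so $\sum_{k\in T}\ell_k(w)\ge c|T|$. Passing from $\bar w$ to $\tilde w$ can only lower the scores outside $T$, so it cannot lower their sum over $T$. The second inequality of Lemma 1, applied to $\tilde w$, therefore gives

$$\sum_{k\in T}\Big[(\ell_k-c)_++\sum_j|P_{kj}|^2\Big(1-\frac s{\tilde w_j}\Big)\Big]\le2\epsilon_nn .$$

If $|T|\ge2\epsilon_nn/\delta$, pick $k\in T$ whose bracket is at most $2\epsilon_nn/|T|\le\delta$. By (4), $\sum_j|P_{ij}|^2(1-\tilde w_j)\le\epsilon_n$. Both $1-\tilde w_j$ and $1-s/\tilde w_j$ are nonnegative, and their sum is at least $1-s$. Lemma 5 thus gives $(1-s)\kappa\le3\epsilon_nn/|T|$. In every case,

$$\#\{k:w_k\le s\,w_i\}\le\frac{K\epsilon_nn}{1-s}. \tag{6}$$

In Maronna's case, $1-\epsilon_n/c\le\phi(d_i)\le1$, so $d_i\to\alpha$. In Tyler's case, the normalization reads $\sum_jw_j\ell_j=N$. Together with (6), this gives in both cases

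$$\alpha\max_jw_j\to1,\qquad\frac1n\sum_j|\alpha w_j-1|\to0. \tag{7}$$

Part (II) follows, because $\lambda_N(R_N)\le\alpha\max_jw_j$ and the trace norm of $R_N-I_N$ is at most $\sum_j|\alpha w_j-1|$.

*Proof of Part (III).* If $\Lambda\le\delta$, add the two inequalities in (4) and use Lemma 5 in the same way. This gives

$$1-\frac{\min_jw_j}{\max_jw_j}\le\frac{2\Lambda}{\kappa}. \tag{8}$$

If $\Lambda>\delta$, use $\Delta_N\le1$, which holds for large $n$ by Part (II). In both cases,

$$\Delta_N\le|\alpha\max_jw_j-1|+K\Lambda. \tag{9}$$

Under the tail assumption, a given $\check y_i$ has nine or more nonzero entries with probability at most $(KMn^{-4/3})^9=O(n^{-3})$. Hence, a.s., $\max_i\|\check y_i\|^2\le8y_{\max}^2$ for all large $n$. Lemma 4, (7), and (9) conclude the proof. ∎

*Proof of Corollary 1.* Fix $t\in(0,1)$. By (7), for large $n$,

$$(1-t)(\hat S_N-S_T)\preceq\alpha\hat C_N\preceq(1+t)\hat S_N$$

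for a set $T$ of size $o(n)$. These inequalities also hold in the original coordinates. Apply eigenvalue interlacing and let $t\to0$. ∎

## Appendix B: Proofs of Lemmas 3–5

We use Lemmas 6 and 7 of Appendix F.

*Proof of Lemma 3.* The argument uses the small-ball method of [13]; see [14] for a related bound with i.i.d. entries. Let $c\le c_+<1$. Fix disjoint sets $T_1,T_2$ of sizes $n_1=\lceil(1+c_+)n/2\rceil$ and $n_2=\lceil(1-c_+)n/4\rceil$, and fix a small $t>0$.

Let $G=(S_{T_1}+tI)^{-1}$ and $m=\frac1n\operatorname{tr}G$. Let $G_i\succeq G$ be the same resolvent without $x_i$. By Lemma 7, w.o.p., $q_i=\frac1nx_i^*G_ix_i\ge m-o(1)$ for all $i\in T_1$. Hence

$$N\ge\operatorname{tr}S_{T_1}G=\sum_{i\in T_1}\frac{q_i}{1+q_i}\ge n_1\Big(\frac m{1+m}-o(1)\Big).$$

So $m\le K_0$ for large $n$, with $K_0$ independent of $t$. The number of eigenvalues of $S_{T_1}$ in $[0,t]$ is then at most $2t\operatorname{tr}G\le2K_0tn$. Replacing one sample changes this number by at most one. By the bounded differences inequality, it is at most $3K_0tn$ outside an event of exponentially small probability.

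Condition on such an $S_{T_1}$, and let $\Pi$ be its spectral projection on $[0,t]$. Let $V$ be the set of unit vectors with $\|(I-\Pi)v\|^2\le t$. A unit vector outside $V$ satisfies $v^*S_{T_1}v\ge t^2$. For independent random signs $\sigma_i$,

$$\mathrm E\sup_{v\in V}\Big|\frac1{n_2}\sum_{i\in T_2}\sigma_iv^*x_i\Big|\le\sqrt{\frac{\operatorname{rank}\Pi}{n_2}}+\sqrt{\frac{tN}{n_2}}\le K\sqrt t .$$

For $t$ small enough, Lemma 6 gives $v^*S_{T_2}v\ge n_2/(4n)$ on $V$, again with exponentially small failure probability.

Thus $\lambda_1(S_T)$ is bounded below for each fixed $T$ of size at least $n_1+n_2$, with failure probability at most $Ke^{-n/K}$. For small $\theta$, this allows a union bound over all $T$ with $|T|\ge(1-\theta)n$. ∎

Let $m_*=\operatorname{tr}(XX^*)^{-1}$. By Lemma 3 and interlacing, $m_*$ is bounded, and deleting $k\le\theta n$ samples changes it by at most $k/(\theta n)$. Whenever we condition on a subsample below, we work on the event that it satisfies the bound of Lemma 3.

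*Proof of Lemma 4.* Convergence of leverage scores is studied in [15]; here we need a lower bound that is uniform in $i$. Let $H_i=(XX^*-x_ix_i^*)^{-1}$ and $Q_i=x_i^*H_ix_i$, so that $\ell_i=Q_i/(1+Q_i)$. Lemma 7, applied to $H_i^{1/2}A$, gives w.o.p.

$$Q_i^{1/2}=(m_*+b_i)^{1/2}+o(1),\qquad0\le b_i\le\frac{\|\check y_i\|^2}{\theta n}.$$

Therefore

$$-o(1)\le\ell_i-\frac{m_*}{1+m_*}\le o(1)+\min\Big(1,\frac{\|\check y_i\|^2}{\theta n}\Big).$$

The last terms are independent and, by A1, have mean $o(1)$. Their average is $o(1)$ w.o.p. by Hoeffding's inequality. The $\ell_i$ have average $c$, so $m_*/(1+m_*)=c+o(1)$. ∎

*Proof of Lemma 5.* By a union bound, it suffices to treat one pair $i\ne k$. Condition on the matrix $X'$ of the other samples. Put $B=X'^*(X'X'^*)^{-1}A$ and $m=c/(1-c)$. Then

$$\|B\|^2\le\frac1{\theta n},\qquad\|B\|_F^2=m+o(1).$$

Let $\xi=By_i$ and $\zeta=By_k$, and let $\Gamma$ be their $2\times2$ Gram matrix. Denote by $P_2$ the principal submatrix of $P$ on $\{i,k\}$. Woodbury's identity gives

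$$I-P_2=(I+\Gamma)^{-1},\qquad(P_{ji},P_{jk})=(\xi_j,\zeta_j)(I-P_2)\quad(j\ne i,k). \tag{10}$$

We first bound $\Gamma$ from below. Let $\Pi$ be the orthogonal projection whose kernel is spanned by $B\check y_i$ and $B\check y_k$. Then $\|\Pi B\|_F^2=m+o(1)$. Apply Lemma 7 to the stacked vector $(y_i,y_k)$ and the matrices $[s\Pi B,\,t\Pi B]$, for $(s,t)=(1,0),(0,1),(1,1),(1,\sqrt{-1})$. By polarization, the Gram matrix of $\Pi\xi,\Pi\zeta$ is $mI+o(1)$ w.o.p. Thus $\Gamma\succeq(m-o(1))I$ and $P_2\succeq(c-o(1))I$.

Suppose now that $\ell_i,\ell_k\le c+\delta$ with $\delta$ small. Taking the trace gives $\|P_2-cI\|\le3\delta$, and so $\|\Gamma-mI\|\le K\delta$. Lemma 7, applied to $B$, then shows that $\|B\check y_i\|^2+\|B\check y_k\|^2\le K\delta$. By (10),

$$\big\|(P_{ji})_{j\ne i,k}-(1-c)B\hat y_i\big\|\le K\sqrt\delta, \tag{11}$$

and the same holds for $k$.

Let $F(\xi,\zeta)=n^{-1/2}\sum_j\min(|\xi_j|,|\zeta_j|)$, which is 1-Lipschitz in each argument. Let $B_j$ be the rows of $B$. Lemma 6 and the independence of $y_i$ and $y_k$ give

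$$\mathrm EF(By_i,By_k)\ge\frac{p_0^2}{2\sqrt n}\sum_j\|B_j\|\ge\frac{p_0^2\|B\|_F^2}{2\sqrt n\,\|B\|}\ge2\kappa_0,$$

where $\kappa_0>0$ does not depend on $\delta$. Replacing $y_i,y_k$ by $\hat y_i,\hat y_k$ changes the expectation by $o(1)$, because $\mathrm E\|\check y_i\|^2=o(n)$.

Since $\min(a,b)=a+b-\max(a,b)$, the function $F$ is a difference of two convex Lipschitz functions. Talagrand's inequality (R1) yields $F(B\hat y_i,B\hat y_k)\ge\kappa_0$ w.o.p. By (11), for small $\delta$,

$$n^{-1/2}\sum_j\min(|P_{ij}|,|P_{kj}|)\ge(1-c)\kappa_0-K\sqrt\delta\ge(1-c)\kappa_0/2 .$$

The Cauchy–Schwarz inequality finishes the proof. ∎

## Appendix C: Proof of Theorem 2 and Corollary 2

*Sufficiency.* If $t^4P(|y_{11}|>t)\to0$, a union bound gives $y_{\max}^2/n\to0$ in probability. If $\mathrm E|y_{11}|^4<\infty$, then $\sum_k4^kP(|y_{11}|^2>\epsilon2^k)<\infty$ for every $\epsilon>0$, and the convergence is a.s. by Borel–Cantelli along $n=2^k$. By (R2), $\|\hat S_N\|$ is bounded in the corresponding sense. Theorem 1(III) and (2) prove Part (I).

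The same argument applies to the model of Corollary 2, where the signal part of $\hat S_N$ is bounded by the law of large numbers. The corollary follows by approximating $f$ uniformly by polynomials on a compact interval.

*Necessity.* By continuity, choose $L\ge2$ and $\epsilon>0$ such that

$$\beta=1-\alpha\,u\Big(\frac{\alpha L}{(L+2)c_\infty(1+2\epsilon)}\Big)>0 .$$

For a coordinate $a\le N$, let $E_{n,a}$ be the event that some $i\le n$ satisfies

$$|y_{ia}|^2>Ln,\qquad\sum_{k\le n,\,k\ne i}|y_{ka}|^2\le2n .$$

The matrix $P$ dominates the projection associated with the $a$-th row of $X$. On $E_{n,a}$ we thus have $\ell_i\ge L/(L+2)\ge1/2$. If also $\Delta_N\le\epsilon$, the last identity in (3) gives $\alpha w_i\le1-\beta$ for large $n$. By (3) and (7),

$$-\Delta_N\ell_i\le\sum_j|P_{ij}|^2(\alpha w_j-1)\le-\beta\ell_i^2+o(1).$$

So a.s., for large $n$, any of the events $E_{n,a}$ implies $\Delta_N\ge\min(\epsilon,\beta/3)$. By (2) and Lemma 3, it then keeps $\|\alpha\hat C_N-\hat S_N\|$ away from zero.

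The possible choices of $i$ give disjoint events. Markov's inequality therefore yields $P(E_{n,a})\ge\frac n2P(|y_{11}|^2>Ln)$. Events with different $a$ are independent.

If $t^4P(|y_{11}|>t)\not\to0$, then $P(\bigcup_aE_{n,a})$ is bounded below along a subsequence, and convergence in probability fails.

If $\mathrm E|y_{11}|^4=\infty$, consider the events $E_{2^k,a}$ with $N(2^{k-1})<a\le N(2^k)$, for large $k$. They are independent. Their probabilities have a divergent sum, since $\sum_k4^kP(|y_{11}|^2>L2^k)=\infty$. Infinitely many occur a.s., so almost sure convergence fails. ∎

## Appendix D: Proof of Theorem 3

We may assume $\eta\le2$. Choose $\gamma<1/4$ with $(4+\eta)\gamma>1$ and $(2+\eta)\gamma>1/2$. In this appendix, $y=\hat y+\check y$ denotes truncation at the level $\omega=n^\gamma$.

*Upper bound.* Let $y$ be one of the $y_i$, and let $B$ be a fixed Hermitian matrix with $\|B\|\le1$. Put $\mu=\mathrm E\hat y$ and $z=\hat y-\mu$. The choice of $\gamma$ gives $\|\mu\|\le K$ and $\mathrm E|z_a|^2=1+O(n^{-1/2})$. Outside an event of probability $O(n^{-3})$, the following hold:

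- $\check y$ has at most $K$ nonzero entries, because $M\omega^{-4-\eta}$ decays polynomially.
- $\|z\|^2\le Kn$ and $\|Bz\|_\infty\le K\omega\log n$, by the inequalities of Bernstein and Hoeffding.
- $|z^*Bz-\operatorname{tr}B|\le K\sqrt{n\log n}$.

For the last item, Bernstein's inequality handles the diagonal terms. For the off-diagonal part $B^0$, decoupling (R3) reduces the problem to $z^*B^0z'$, with $z'$ an independent copy of $z$. Given $z'$, Bernstein's inequality bounds this by

$$K\big(\|B^0z'\|\sqrt{\log n}+\omega\|B^0z'\|_\infty\log n\big)\le K\big(\sqrt{n\log n}+\omega^2\log^2n\big),$$

and $\omega^2\log^2n=o(\sqrt n)$.

The cross terms between $\hat y$ and $\check y$ are at most $Ky_{\max}\omega\log n=o(y_{\max}^2+\sqrt n)$. Taking $B=\theta nA^*H_iA$, we obtain a.s., uniformly in $i$,

$$Q_i=m_*+\check y_i^*A^*H_iA\check y_i+O\Big(\sqrt{\frac{\log n}n}\Big)+o\Big(\frac{y_{\max}^2}n\Big). \tag{12}$$

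Thus $\ell_i=m_*/(1+m_*)+O(r_n)$ for all $i$. Averaging over $i$ gives $\Lambda\le Kr_n$.

It remains to show that $|\alpha\max_jw_j-1|\le K\Lambda$ in (9). In Maronna's case, this follows from $|\phi(\min_jd_j)-1|\le\Lambda/c$ and $\phi'(\alpha)>0$. In Tyler's case, it follows from (7), (8), and $\min_jw_j\le1\le\max_jw_j$. This proves Part (I).

*Lower bound.* Now $A=I_N$. All statements below hold with probability tending to one. In particular, $\|\hat S_N\|\le K$ by (R2), and $r_n=o(1)$.

*Step 1: the largest entry.* Let $y_i$ contain the largest entry. Then $\check y_i^*H_i\check y_i\ge(y_{\max}^2-\omega^2)/(Kn)$, while $\check y_1=0$. The $Q_j$ are bounded, so comparing $Q_i$ with $Q_1$ in (12) gives

$$\Lambda\ge\frac{y_{\max}^2}{Kn}-K\sqrt{\frac{\log n}n}. \tag{13}$$

*Step 2: the logarithm.* Let $T=\{1,\dots,k\}$ with $k=\lfloor n^{1/5}\rfloor$. Condition on $H=(X_{T^c}X_{T^c}^*)^{-1}$, and put $h=\operatorname{tr}H$ and $\Gamma=X_T^*HX_T$. We have $P_{TT}=I-(I+\Gamma)^{-1}$ and $\mathrm E\|\Gamma-hI\|_F^2\le Kk^2/n$. Expanding the inverse gives, uniformly in $i\in T$,

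$$\ell_i=\frac h{1+h}+\frac{\Gamma_{ii}-h}{(1+h)^2}+O_P(n^{-3/5}). \tag{14}$$

The variables $n(\Gamma_{ii}-h)$ are independent copies of $y^*By-\operatorname{tr}B$, where $B=nH$ has its spectrum in $[1/K,K]$. Their variance $s^2$ is at most $Kn$, and

$$s^2\ge\operatorname{Var}(|y_{11}|^2)\sum_aB_{aa}^2+\|B^0\|_F^2 .$$

We claim that $s^2\ge n/K$. This is clear unless $|y_{11}|=1$ a.s. In that case, $B^{-1}$ has constant diagonal $1-k/n$. The identity $N=\operatorname{tr}BB^{-1}$ and Lemma 4 then give

$$\|B^0\|_F\|B^{-1}\|_F\ge(1-k/n)\,nh-N=N\Big(\frac c{1-c}+o(1)\Big),$$

and the claim follows from $\|B^{-1}\|_F\le K\sqrt n$.

Let $L$ be the strictly lower triangular part of $B$. A dyadic block decomposition gives $\|L\|\le K\log n$. The centered quadratic form is the sum of the martingale differences

$$D_a=B_{aa}(|y_a|^2-1)+2\operatorname{Re}\big(\bar y_a(Ly)_a\big),\qquad\mathrm E|D_a|^{2+\eta/2}\le K .$$

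The sum of their conditional variances consists of a constant, a linear form in $Ly$ with bounded coefficients, and a multiple of $\|Ly\|^2$. Its variance is therefore at most $Kn\log^4n$. By (R4), the law of $n(\Gamma_{ii}-h)/s$ is within $O(n^{-\gamma'})$ of the standard normal law in Kolmogorov distance, for some $\gamma'>0$.

For small $\epsilon>0$, each $\Gamma_{ii}-h$ thus exceeds $\epsilon\sqrt{\log n/n}$ with probability at least $n^{-1/10}$. It is negative with probability $1/2+o(1)$. Both outcomes occur among the $k$ indices. By (14), $\Lambda\ge\sqrt{\log n/n}/K$. With (13), this gives $\Lambda\ge r_n/K$.

*Step 3: from $\Lambda$ to $\Delta_N$.* By (3), $d_j=(\alpha\ell_j/c)(1+O(\Delta_N))$. The monotonicity of $u$ and $\phi$ gives $|\log u(s)-\log u(t)|\le|\log s-\log t|$. Hence, uniformly in $j$,

$$\alpha w_j-1=\big(\alpha^2u'(\alpha)+o(1)\big)\frac{\ell_j-c}c+O(\Delta_N).$$

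Choose $i$ with $|\ell_i-c|=\Lambda$. The second relation in (3) gives

$$\Lambda\le K\Delta_N+K\sum_{j\ne i}|P_{ij}|^2|\ell_j-c|. \tag{15}$$

We show that the last sum is $o(\Lambda)$. The $\ell_j$ have average $c$, and $Q_j$ has conditional variance $O(1/n)$, so

$$\sum_j(\ell_j-c)^2\le\sum_j(Q_j-m_*)^2=O_P(1).$$

By Step 2, $|\ell_j-c|=o(\Lambda)$ uniformly outside a set of size at most $k_n=n(\log n)^{-1/4}$. It suffices to show that any $k_n$ off-diagonal entries in a row of $P$ have total squared modulus $o(1)$.

For any $i$, let $B^{(i)}=X_{\{i\}^c}^*H_i$, so that $|P_{ji}|\le|(B^{(i)}y_i)_j|$ for $j\ne i$. Let $f_i(y)$ be the Euclidean norm of the $\lfloor k_n\rfloor$ largest coordinates of $B^{(i)}y$. This function is convex and $(\theta n)^{-1/2}$-Lipschitz, and

$$\mathrm Ef_i(y_i)^4\le k_n\sum_j\mathrm E|(B^{(i)}y_i)_j|^4\le Kk_n/n\to0 .$$

Truncation changes $\mathrm Ef_i$ by $o(1)$. By (R1) and a union bound, $\max_if_i(\hat y_i)=o(1)$. Also, $\max_i\|B^{(i)}\check y_i\|\le Ky_{\max}/\sqrt n=o(1)$. Thus $\max_if_i(y_i)=o(1)$, and (15) gives $\Delta_N\ge\Lambda/K\ge r_n/K$. ∎

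## Appendix E: Proof of Theorem 4

*Part (I).* The case $0<c_\infty<1$ follows from Theorem 1, as in Appendix C.

Let $c_\infty=1$. Adding $\lceil\epsilon n\rceil$ further samples can only lower the leverage scores. Lemma 4 therefore gives $\min_i\ell_i\ge1/(1+\epsilon)-o(1)$ for each $\epsilon>0$, so that $\Lambda\to0$. Lemma 2(b) applies with constant $w^0$. The bounds preceding (4) give $\phi(d_j)\to1$ uniformly, and hence $\Delta_N\to0$.

Let $c_\infty=0$. Put $\tau_j=\|x_j\|^2/N$ and $\tilde S_T=\frac1n\sum_{j\in T}x_jx_j^*/\tau_j$. The following three facts hold a.s.

(a) $\|\hat S_N-I\|\to0$. To see this, embed $[y_1,\dots,y_n]$ in the $\lfloor\epsilon n\rfloor\times n$ block of the array, apply (R2), and let $\epsilon\to0$.

(b) For each $\epsilon>0$ there is $\delta>0$ such that, for large $n$, $\|S_T\|+\|\tilde S_T\|\le\epsilon$ whenever $|T|\le\delta n$.

Indeed, Lemma 6 on the whole unit sphere gives $S_{T^c}\succeq(1-\epsilon_L-2L^2\delta-o(1))I$ for all such $T$. With (a), this bounds $\|S_T\|$. Next,

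$$\|\tilde S_T\|\le2\|S_T\|+N\nu/n,\qquad\nu=\#\{j:\tau_j<1/2\}.$$

Lemma 7, with $N$ in place of $n$, gives $p=P(\tau_1<1/2)=O(N^{-D})$ for every $D$. So $P(\nu\ge n/N^2)\le(eN^2p)^{\lceil n/N^2\rceil}$. This is summable in $n$, as one sees by separating the cases $N\ge n^{1/4}$ and $N<n^{1/4}$.

(c) Uniformly over $0\preceq H\preceq I$,

$$\frac1n\sum_j\min\Big(1,\frac{|x_j^*Hx_j-\operatorname{tr}H|}N\Big)\to0 .$$

Each term has mean $O(N^{-1/2})$. By symmetrization and contraction, the expected uniform deviation from the mean is at most

$$K\sqrt N\,\mathrm E\Big\|\frac1{nN}\sum_j\sigma_j(x_jx_j^*-I)\Big\|_F\le K\sqrt c .$$

The bounded differences inequality then gives (c).

We now verify (5). Suppose that $T$ is nonempty and proper with $\operatorname{rank}X_T\le c|T|$. Then $X_T$ does not span $\mathbb C^N$, so (a) and (b) give $|T^c|\ge\delta n$ for a fixed $\delta>0$. The projection $H$ on the orthogonal complement of its span has trace at least $\delta N$. By (c), $|T|=o(n)$. But then (b) gives

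$$c|T|=\operatorname{tr}\tilde S_T\le\|\tilde S_T\|\operatorname{rank}X_T<\operatorname{rank}X_T,$$

a contradiction. Lemma 2 gives existence and uniqueness.

In Maronna's case, (a)–(c) and the boundedness of $u$ give $\Psi(tI)=t\phi(1/t)I+o(1)$ for fixed $t$. Taking $t=(1\pm\epsilon)/\alpha$ and iterating $\Psi$ shows that $(1-\epsilon)I\preceq\alpha\hat C_N\preceq(1+\epsilon)I$ for large $n$.

In Tyler's case, scale the solution $Z$ so that $\lambda_N(Z)=1$. Let $\mu=\lambda_1(Z)$ and $h=\frac\mu N\operatorname{tr}Z^{-1}\le1$. By (c) with $H=\mu Z^{-1}$, we have $\mu d_j=h+o(1)$ outside a set $T$ of size $o(n)$. Hence $Z/\mu\succeq S_{T^c}/(h+o(1))$, and comparing smallest eigenvalues gives $h\to1$. Since $d_j\ge\tau_j$,

$$Z\preceq\mu(1+o(1))\hat S_N+\tilde S_T .$$

Comparing largest eigenvalues gives $\mu\to1$. In both cases, (a) now yields $\Delta_N\to0$.

*Part (II).* The samples are a.s. in general position, so (5) holds. We use the Naimark complement from frame theory. Let $k=n-N$. By rotational invariance, we may couple $X$ with a standard Gaussian $k\times n$ matrix $X'$ so that their row spaces are orthogonal complements.

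The row spaces of $XW^{1/2}$ and $X'W^{-1/2}$ are then also orthogonal complements, so $\ell_i(w)+\ell_i'(1/w)=1$. The Tyler weights of $X$ are thus proportional to the reciprocals of those of $X'$. By the case $c_\infty=0$, applied to $X'$, they are proportional to $(1+o_P(1))\tau_i'$ uniformly in $i$. Here the $\tau_i'=\|x_i'\|^2/k$ are independent normalized chi-square variables.

If $k/\log n\to\infty$, then $\max_i|\tau_i'-1|\to0$ in probability, and so does $\Delta_N$.

If $k\le K\log n$ along a subsequence, Cramér's theorem gives $P(\tau_1'>1+\epsilon)\ge n^{-1/2}$ there, for some $\epsilon>0$. With probability tending to one, more than $k$ of the $\tau_i'$ exceed $1+\epsilon$ and more than $k$ are below $1$. The matrix $R_N$ is a compression of $W$ to a subspace of codimension $k$. By interlacing, its condition number is at least $1+\epsilon-o_P(1)$. ∎

## Appendix F: Useful Lemmas and Results

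Besides the standard inequalities of [16], we use $\operatorname{Var}(y^*By)\le K\|B\|_F^2$ for independent standardized entries with bounded fourth moments [17, Lemma B.26], and the following results.

**(R1)** (Talagrand; [18, Theorem 2.1.13].) Let $z$ have independent complex entries bounded by $\omega$, and let $f$ be convex and 1-Lipschitz. Then $P(|f(z)-\mathrm Ef(z)|>t)\le Ke^{-t^2/(K\omega^2)}$.

**(R2)** Let $Y$ be the $m\times n$ block of a standardized i.i.d. array, with $m/n\to\rho>0$. If the fourth moment is finite, then $\|YY^*/n\|\to(1+\sqrt\rho)^2$ a.s., and for $\rho<1$ the smallest eigenvalue tends a.s. to $(1-\sqrt\rho)^2$ [17, Chapter 5]. For real entries with $t^4P(|y_{11}|>t)\to0$, the first limit holds in probability [19]. Norm bounds for complex entries and for bounded $m/n$ follow by separating real and imaginary parts and adding rows.

**(R3)** ([20].) If $z$ has independent entries, $z'$ is an independent copy, and $B^0$ has zero diagonal, then $P(|z^*B^0z|>t)\le KP(K|z^*B^0z'|>t)$ with $K$ universal.

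**(R4)** ([21].) Let $D_a$ be real martingale differences, $V$ the sum of their conditional variances, $s^2=\mathrm EV$, and $0<\delta\le1$. The Kolmogorov distance from $\sum_aD_a/s$ to the standard normal law is at most

$$K_\delta\Big[s^{-2-2\delta}\Big(\sum_a\mathrm E|D_a|^{2+2\delta}+\mathrm E|V-s^2|^{1+\delta}\Big)\Big]^{1/(3+2\delta)}.$$

**Lemma 6.** *Assume A1. There is $p_0>0$ such that $P(|b^*y_i|\ge\|b\|/2)\ge p_0$ for all $b$ and $i$. Moreover, let*

$$g_L(z)=\min\big((\operatorname{Re}z)^2,L^2\big)+\min\big((\operatorname{Im}z)^2,L^2\big).$$

*There are numbers $\epsilon_L\to0$, as $L\to\infty$, with the following property. For any set $V$ of unit vectors, any set $T$ of $m$ samples, and any $t>0$, with probability at least $1-e^{-mt^2/(2L^4)}$,*

$$\inf_{v\in V}\frac1m\sum_{i\in T}g_L(v^*x_i)\ge1-\epsilon_L-t-KL\,\mathrm E\sup_{v\in V}\Big|\frac1m\sum_{i\in T}\sigma_iv^*x_i\Big| .$$

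*Proof:* Split each entry into a bounded centered part and a centered part of arbitrarily small variance. For unit $b$, this writes $b^*y_i$ as a variable with bounded fourth moment plus a variable of arbitrarily small variance. So the variables $|b^*y_i|^2$ have mean one and are uniformly integrable. This gives $p_0$, and also $\mathrm Eg_L(v^*x_i)\ge1-\epsilon_L$. The last claim follows from symmetrization, contraction applied to the real and imaginary parts, and the bounded differences inequality. ∎

**Lemma 7.** *Let $y\in\mathbb C^m$ have entries as in A1, with $m$ of order $n$. Write $y=\hat y+\check y$, truncated at $n^{1/3}$. Let the matrix $B$ depend only on $\check y$ and on variables independent of $y$. Then, w.o.p.,*

$$\Big|\,\|By\|-\big(\|B\|_F^2+\|B\check y\|^2\big)^{1/2}\Big|\le o(\sqrt n)\,\|B\| .$$

*The error term and the probability bound are uniform in $B$.*

*Proof:* Take $\|B\|=1$. By the inequalities of Chebyshev and Hoeffding, $\check y$ has at most $2mn^{-1/3}$ nonzero entries w.o.p. Condition on such a $\check y$ and on $B$. The entries of $\hat y$ remain independent and bounded by $n^{1/3}$. By A1, their conditional mean vector $\mu$ and variances $s_a^2$ satisfy $\|\mu\|=o(\sqrt n)$ and $\sum_a|s_a^2-1|=o(n)$. Also,

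$$\mathrm E\|By\|^2=\|B(\check y+\mu)\|^2+\sum_as_a^2\|Be_a\|^2 .$$

The square root of this expression is within $o(\sqrt n)$ of $(\|B\|_F^2+\|B\check y\|^2)^{1/2}$. The map $\hat y\mapsto\|B(\hat y+\check y)\|$ is convex and 1-Lipschitz. By (R1), its variance is $O(n^{2/3})$, and it is within $n^{5/12}$ of its mean w.o.p. ∎
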